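# A short proof of the Iommi–Jordan–Todd criterion for equilibrium measures of suspension flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iommi, Jordan and Todd determined when a potential on a suspension semi-flow over a countable Markov shift has an equilibrium measure, and showed that this measure is unique. The roof function may approach zero, so the associated measure on the base may be infinite. We give a short proof in which one application of Jensen's inequality yields both recurrence and uniqueness. It uses no variational principle, no earlier theorem on equilibrium measures, and no entropy theory for infinite measures.

## 1. The theorem

**The shift.** Let $(\Sigma,\sigma)$ be a topologically transitive one-sided countable Markov shift. For $\psi:\Sigma\to\mathbb R$ put $S_n\psi=\sum_{j<n}\psi\circ\sigma^j$. Let $V_k(\psi)$ be the supremum of the oscillations of $\psi$ on cylinders of length $k$. We say that $\psi$ has *summable variations* if
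$$B(\psi):=\sum_{k\ge2}V_k(\psi)<\infty .$$
This holds for locally Hölder functions. For a symbol $a$, put
$$Z_n(\psi,a)=\sum_{\sigma^nx=x,\ x_0=a}e^{S_n\psi(x)},\qquad P_\sigma(\psi)=\limsup_{n\to\infty}\frac1n\log Z_n(\psi,a).$$
A function $\psi$ of finite pressure is *recurrent* if $\sum_n e^{-nP_\sigma(\psi)}Z_n(\psi,a)=\infty$, and *transient* otherwise. These notions do not depend on $a$ [S1, S2].

**The flow.** Let $\tau>0$ have summable variations, with $\sum_n\tau(\sigma^nx)=\infty$ for every $x$. Let $\Phi$ be the suspension semi-flow on $Y=\{(x,s):0\le s<\tau(x)\}$. Let $g:Y\to\mathbb R$ be a Borel function such that
$$\Delta_g(x)=\int_0^{\tau(x)}g(x,s)\,ds$$
is defined and has summable variations. The pressure of $g$ is
$$p=P_\Phi(g)=\inf\{t:P_\sigma(\Delta_g-t\tau)\le0\};$$
see [BI, JKL, Ke] for this and the equivalent definitions. We assume that $p$ is finite, as is needed to define
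$$\phi=\Delta_g-p\tau .$$
We write $B=B(\phi)$, and consider the condition
$$P_\sigma(\phi)=0\quad\text{and}\quad\phi\text{ is recurrent.}\tag{R}$$

**The RPF measure.** Let $Lf(x)=\sum_{\sigma y=x}e^{\phi(y)}f(y)$. Under (R), Sarig [S2] constructs:

- a conservative measure $m$, finite and positive on cylinders, with $L^*m=m$;
- a continuous function $v>0$, with $\log v$ bounded on each cylinder, such that $Lv=v$.

The invariant measure $\nu_\phi=vm$ is the *Ruelle–Perron–Frobenius (RPF) measure*. It is finite when $\phi$ is positive recurrent and infinite when $\phi$ is null recurrent. The statement of the theorem presupposes this measure. For completeness, the appendix constructs it under our hypotheses.

**Equilibrium measures.** Every $\Phi$-invariant probability has the form $\mu=(\nu\times\mathrm{Leb})|_Y$. Here the *base measure* $\nu$ is shift-invariant, possibly infinite, and satisfies $\int\tau\,d\nu=1$. An ergodic $\mu$ is an *equilibrium measure* for $g$ if
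$$h_\Phi(\mu)+\mu(g)=p,$$
where $\mu(g)$ is the integral of $g$. Both terms are then finite.

Since $g$ may be unbounded in both directions, we specify how it is integrated. For a cylinder $C$, let $r$ be the first return time to $C$, and write $\bar f(x)=S_{r(x)}f(x)$. We set
$$\mu(g)=\int_C\overline{\Delta_g}\,d\nu \tag{1}$$
whenever the right side exists and is the same for all cylinders with $0<\nu(C)<\infty$. By Kac's formula, if $\int g\,d\mu$ or $\int\Delta_g\,d\nu$ exists in $[-\infty,\infty]$, then $\mu(g)$ exists and equals it. So (1) extends the usual integral.

> **Theorem.**
>
> **(A)** If $\mu$ is an equilibrium measure for $g$, then (R) holds, $\int\tau\,d\nu_\phi<\infty$, and $\mu$ equals
> $$\mu_\phi:=\frac{(\nu_\phi\times\mathrm{Leb})|_Y}{\int\tau\,d\nu_\phi}.$$
>
> **(B)** If (R) holds and $\int\tau\,d\nu_\phi<\infty$, then $\mu_\phi$ is ergodic. If also $h_\Phi(\mu_\phi)<\infty$, then $\mu_\phi$ is an equilibrium measure for $g$.
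>
> In particular, $g$ has at most one equilibrium measure. If $\Phi$ has finite entropy, then $g$ has one if and only if (R) holds and $\int\tau\,d\nu_\phi<\infty$.

The last two sentences contain Theorems 3.4 and 3.5 of [IJT]. Their existence cases (a) and (b) are the positive recurrent and null recurrent cases of our condition. Their non-existence cases (i)–(iv) are the ways in which it can fail.

If one admits only the Lebesgue integral $\int g\,d\mu$, then (A) holds as written, and (B) holds whenever $\int g\,d\mu_\phi$ is not of the form $\infty-\infty$. This proviso is tacit in [IJT]. Remark 3 shows that it cannot be removed under that reading.

## 2. Previous work, and what is new

Savchenko [Sav] studied the entropy of these flows for roofs depending on one coordinate. Barreira and Iommi [BI] studied equilibrium measures for roofs bounded away from zero. Kempton [Ke] and Jaerisch, Kesseböhmer and Lamei [JKL] developed the pressure for general roofs. The criterion above is due to Iommi, Jordan and Todd [IJT], for mixing shifts and locally Hölder $\tau$ and $\Delta_g$. The later existence theorem of Velozo [V] allows weaker regularity, but gives a sufficient condition and assumes $\inf\tau>0$.

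The proof in [IJT] treats finite and infinite base measures separately.

- For finite measures it rests on [BI], the variational principle for countable Markov shifts, and the description of their equilibrium measures by Buzzi and Sarig [BS].
- For infinite measures it rests on Krengel entropy, Savchenko's extension of Abramov's formula, and Sarig's variational principle for infinite measures together with its equality case [S2].

The other standard route is to induce to a full shift, as in [PS] and [IJT, §4]. One then quotes the variational principle and the theory of Gibbs and equilibrium states there [MU, S4], and the relation between induced pressure and recurrence [S3]. I know of no simpler proof in the literature.

The proof below uses none of these results. Its point is that the inequality in Bowen's uniqueness argument [Bo, Theorem 1.22] can be applied to the raw weights of loops, before any Gibbs measure is known to exist. It then forces the recurrence series to diverge, and the same inequality gives uniqueness. The proof never distinguishes positive from null recurrence. It also needs only transitivity and summable variations, and only the entropy of $\mu_\phi$ needs to be finite.

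The ingredients are classical. The use of loops goes back to Gurevich [Gu]. Bowen's argument was adapted to countable alphabets in [MU]. The ergodicity argument in Lemma 3 is that of Knopp and Rényi.

## 3. Classical facts

We use the Kolmogorov–Sinai theorem and the following facts from general ergodic theory. None of them involves a potential.

**(F1) Ambrose–Kakutani and Hopf** ([AK], [Aa, §1.1]). The map $\nu\mapsto(\nu\times\mathrm{Leb})|_Y$ is a bijection from shift-invariant measures with $\int\tau\,d\nu=1$ onto $\Phi$-invariant probabilities. It preserves ergodicity in both directions. A sigma-finite invariant measure is conservative if some integrable $f\ge0$ satisfies $\sum_n f\circ\sigma^n=\infty$ almost everywhere. Taking $f=\tau$ shows that base measures are conservative.

For a cylinder $C$, let $\Omega$ be the set of points of $C$ that return to $C$ infinitely often. It has full measure in $C$ for every conservative invariant measure. Let $T=\sigma^r:\Omega\to\Omega$ be the first return map.

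**(F2) Kac** ([Aa, §1.5]). Let $\nu$ be conservative, ergodic and invariant, with $0<\nu(C)<\infty$. Then $\eta=\nu|_C/\nu(C)$ is an ergodic $T$-invariant probability, and
$$\int f\,d\nu=\int_C\bar f\,d\nu\qquad\text{for all Borel }f\ge0.$$
In particular, $\nu|_C$ determines $\nu$.

**(F3) Abramov** ([Ab]). If this $\nu$ is the base measure of $\mu$, then
$$h_\Phi(\mu)=\frac{h_T(\eta)}{\int\bar\tau\,d\eta}=\nu(C)\,h_T(\eta).$$

As usual, the statements for semi-flows follow from those for flows by passing to natural extensions. The natural extension of $(\Phi,\mu)$ is the special flow with roof $\bar\tau$ over the natural extension of $(T,\eta)$. So (F3) is Abramov's formula over a probability space.

Every base measure admits a cylinder with $0<\nu(C)<\infty$. Indeed, the cylinders on which $\inf\tau>0$ have finite measure and form a countable cover of $\Sigma$.

Put $F=\bar\phi=\overline{\Delta_g}-p\bar\tau$. Since $\int_C\bar\tau\,d\nu=1$, we have $F\in L^1(\eta)$ if and only if $\overline{\Delta_g}\in L^1(\eta)$. In that case (F3) gives
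$$h_\Phi(\mu)+\int_C\overline{\Delta_g}\,d\nu-p=\nu(C)\Big(h_T(\eta)+\int F\,d\eta\Big).\tag{2}$$

## 4. The proof

**Lemma 1.** *We have $Z_n(\phi,a)\le e^B$ for all $n$ and $a$. Consequently (R) holds if and only if $\sum_nZ_n(\phi,a)=\infty$.*

*Proof.* Let $t>p$ and $\psi=\Delta_g-t\tau$, so that $P_\sigma(\psi)\le0$. The sum $S_n\psi$ oscillates by at most $B(\psi)$ on a cylinder of length $n+1$. Concatenating periodic words therefore gives
$$Z_{kn}(\psi,a)\ge\big(e^{-B(\psi)}Z_n(\psi,a)\big)^k .$$
Letting $k\to\infty$, we get $Z_n(\psi,a)\le e^{B(\psi)}\le e^{B+(t-p)B(\tau)}$. Now let $t\downarrow p$ and use monotone convergence.

The bound gives $P_\sigma(\phi)\le0$, and divergence of the series excludes $P_\sigma(\phi)<0$. ∎

### Loops

Fix a cylinder $C=[c]$, and let $a$ be the first symbol of the word $c$. For $n\ge1$, let $W_n$ be the set of words $w$ such that $wc$ is admissible, begins with $c$, and contains exactly $n+1$ occurrences of $c$, overlaps allowed. Thus points of $[wc]$ make their $n$th return to $C$ at time $|w|$.

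The sets $\langle w\rangle=[wc]\cap\Omega$, for $w\in W_n$, form a partition $\alpha_n$ of $\Omega$. We have $\alpha_n=\bigvee_{j<n}T^{-j}\alpha_1$, and these partitions generate the Borel sets. The map $T^n:\langle w\rangle\to\Omega$ is a bijection with inverse $x\mapsto wx$.

For $w\in W_n$ and $U\subset W_n$, put
$$q(w)=\sup_{x\in C}e^{S_{|w|}\phi(wx)},\qquad q(U)=\sum_{w\in U}q(w),\qquad Q_n=q(W_n),\qquad \langle U\rangle=\bigcup_{w\in U}\langle w\rangle.$$
By summable variations,
$$e^{-B}q(w)\le e^{S_{|w|}\phi(wx)}\le q(w)\qquad(x\in C).\tag{3}$$
On $\langle w\rangle$, the function $S_{|w|}\phi$ equals $F_n:=\sum_{j<n}F\circ T^j$.

The sets $W_n$ are disjoint, and each $w\in W_n$ gives a periodic point $www\cdots\in C$. So (3) yields
$$\sum_nQ_n\le e^B\sum_\ell Z_\ell(\phi,a).\tag{4}$$

**Lemma 2.** *Let $\eta$ be a $T$-invariant probability with $F\in L^1(\eta)$, and suppose $Q_n<\infty$. If $\emptyset\ne U\subset W_n$ and $t=\eta\langle U\rangle$, then*
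$$n\Big(h_T(\eta)+\int F\,d\eta\Big)\le t\log q(U)+(1-t)\log Q_n+\log2 .\tag{5}$$

*Proof.* Since $\alpha_n$ is a generator for $T^n$, we have $nh_T(\eta)\le H_\eta(\alpha_n)$. By (3),
$$n\int F\,d\eta=\int F_n\,d\eta\le\sum_{w\in W_n}\eta\langle w\rangle\log q(w),$$
and this series converges absolutely. So the left side of (5) is at most
$$\sum_{w\in W_n}\eta\langle w\rangle\log\frac{q(w)}{\eta\langle w\rangle}\ \le\ t\log\frac{q(U)}t+(1-t)\log\frac{Q_n}{1-t}.$$
This is Jensen's inequality on $U$ and on $W_n\setminus U$, with terms of weight zero omitted. Finally, $-t\log t-(1-t)\log(1-t)\le\log2$. ∎

**Lemma 3.** *Assume (R), and let $\rho=\nu_\phi|_C/\nu_\phi(C)$. There is $K\ge1$ such that, for all $n$, all $w\in W_n$, all $U\subset W_n$ and all Borel $E\subset\Omega$,*
$$K^{-1}q(w)\le\rho\langle w\rangle\le Kq(w),\tag{6}$$
$$K^{-2}\rho\langle U\rangle\,\rho(E)\le\rho(\langle U\rangle\cap T^{-n}E)\le K^2\rho\langle U\rangle\,\rho(E).\tag{7}$$
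*Moreover, $\nu_\phi$ is ergodic. Hence, by (F2), $\rho$ is an ergodic $T$-invariant probability.*

*Proof.* Conservativity gives $\rho(\Omega)=1$. Since $L^*m=m$,
$$m(\langle w\rangle\cap T^{-n}E)=\int_Ee^{S_{|w|}\phi(wx)}\,dm(x).$$
By (3) and the boundedness of $\log v$ on $C$, it follows that $\rho(\langle w\rangle\cap T^{-n}E)$ is within a fixed factor $K$ of $q(w)\rho(E)$. Taking $E=\Omega$ gives (6). Summing over $w\in U$ then gives (7).

Suppose $T^{-1}E=E$. Approximating $\Omega\setminus E$ by sets $\langle U\rangle$ in the first inequality of (7) gives $\rho(\Omega\setminus E)\rho(E)=0$.

Since $C$ was arbitrary, a set $A$ with $\sigma^{-1}A=A$ is null or conull in each cylinder. If $ij$ is an admissible pair of symbols, then
$$m(A\cap[ij])=\int_{A\cap[j]}e^{\phi(ix)}\,dm(x).$$
So if $A$ is conull in $[j]$, it is conull in $[i]$. By transitivity, $A$ is null or conull in $\Sigma$. ∎

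### Proof of (A)

Let $\mu$ be an equilibrium measure with base measure $\nu$. Choose a cylinder $C$ with $0<\nu(C)<\infty$, and let $\eta=\nu|_C/\nu(C)$. By (1) and (2), we have $F\in L^1(\eta)$, and the left side of (5) is zero.

*Recurrence.* Taking $U=W_n$ in (5) gives $Q_n\ge\frac12$ for every $n$. This is also true if $Q_n=\infty$. By (4), $\sum_\ell Z_\ell(\phi,a)=\infty$. So (R) holds by Lemma 1.

*Identification.* Let $\rho$ be as in Lemma 3, and suppose $\eta\ne\rho$. Distinct ergodic probabilities are mutually singular. So there are sets $U_n\subset W_n$ with
$$t_n:=\eta\langle U_n\rangle\to1,\qquad \rho\langle U_n\rangle\to0 .$$
By (6), $q(U_n)\le K\rho\langle U_n\rangle$ and $Q_n\le K$. Now (5) gives
$$0\le t_n\log\rho\langle U_n\rangle+\log(2K)\longrightarrow-\infty,$$
a contradiction.

Hence $\eta=\rho$. By (F2), $\nu$ is a positive multiple of $\nu_\phi$. Therefore $\int\tau\,d\nu_\phi<\infty$ and $\mu=\mu_\phi$. ∎

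### Proof of (B)

By Lemma 3 and (F1), $\mu_\phi$ is an ergodic invariant probability. Suppose its entropy is finite. Let $C$ be any cylinder, and let $\rho$ be as in Lemma 3. By (F3), $h_T(\rho)<\infty$.

We first show that $H_\rho(\alpha_1)<\infty$. Let $\beta$ be a finite partition coarser than $\alpha_1$. Iterating (7) gives, for $A_0,\dots,A_{n-1}\in\beta$,
$$\rho\Big(\bigcap_{j<n}T^{-j}A_j\Big)\le K^{2n}\prod_{j<n}\rho(A_j).$$
Taking logarithms and averaging, we get
$$H_\rho\Big(\bigvee_{j<n}T^{-j}\beta\Big)\ge nH_\rho(\beta)-2n\log K .$$
So $H_\rho(\beta)\le h_T(\rho)+2\log K$. Taking the supremum over $\beta$ proves the claim.

By (3) and (6),
$$\big|F_n-\log\rho\langle w\rangle\big|\le B+\log K\qquad\text{on }\langle w\rangle,\ w\in W_n.$$
The case $n=1$ shows that $F\in L^1(\rho)$. Integrating gives
$$\Big|\,n\int F\,d\rho+H_\rho(\alpha_n)\Big|\le B+\log K .$$
Divide by $n$ and let $n\to\infty$. The Kolmogorov–Sinai theorem gives $h_T(\rho)+\int F\,d\rho=0$.

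This holds for every cylinder $C$. So (1) and (2) give $\mu_\phi(g)=p-h_\Phi(\mu_\phi)$. ∎

## 5. Remarks

**1. Non-ergodic measures.** The sequence $Q_n$ is always bounded: by (4) and Lemma 1 if (R) fails, and by (6) if it holds. So (2) and (5) give
$$h_\Phi(\mu)+\mu(g)\le p$$
for every ergodic $\mu$ with $\mu(g)$ finite. By ergodic decomposition, (A) therefore extends to all invariant probabilities with $g\in L^1(\mu)$ and $h_\Phi(\mu)+\int g\,d\mu=p$.

**2. Discrete time.** Take $\tau\equiv1$ and $g(x,s)=\psi(x)$, where $\psi$ has summable variations and finite pressure. Then an equilibrium measure for $\psi$ on $\Sigma$ must be its normalised RPF measure. This is the uniqueness theorem of [BS], without the assumption $\sup\psi<\infty$. In particular, the equilibrium measure $\nu_g$ in cases (a) and (ii) of [IJT, Theorem 3.4] is our $\nu_\phi$, normalised.

**3. The Lebesgue integral of $g$ need not exist.** Take the full shift on $\{1,2,\dots\}$, with
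$$\tau(x)=x_0\log2,\qquad g(x,s)=2^{x_0}\,b\big(s/\tau(x)\big).$$
Here $b\not\equiv0$ is continuous, is supported in $[\frac13,\frac23]$, and has integral zero. Then $g$ is continuous, $\Delta_g=0$ and $p=1$. The measure $\nu_\phi$ is Bernoulli with weights $2^{-j}$, so $\int\tau\,d\nu_\phi<\infty$. The flow has finite entropy, by Remark 1 applied to the zero potential.

Thus we are in case (a) of [IJT]. By (A), the only candidate for an equilibrium measure is $\mu_\phi$. But $\int g^+d\mu_\phi$ and $\int g^-d\mu_\phi$ are both positive multiples of $\sum_j j=\infty$. So the existence statement needs either the proviso of §1 or a convention such as (1), which here gives $\mu_\phi(g)=0$.

## Appendix. Construction of the RPF measure

A reader who accepts the RPF measure from [S2] can skip this appendix. We construct it by inducing, in the spirit of [ADU, S3]. Assume (R), and use the notation of §4 with $C=[a]$.

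**Step 1: $1\le Q_n\le e^B$.** Let $U\subset W_n$ be a finite set of words of length at most $N$. Concatenating $k$ words of $U$, and using (3) and Lemma 1, gives
$$\big(e^{-B}q(U)\big)^k\le\sum_{\ell\le kN}Z_\ell(\phi,a)\le kNe^B .$$
Letting $k\to\infty$ gives $q(U)\le e^B$. Hence $Q_n\le e^B$.

Also $Q_{n+k}\le Q_nQ_k$, and $\sum_nQ_n\ge\sum_\ell Z_\ell(\phi,a)=\infty$. So no $Q_n$ is less than $1$.

**Step 2: fixed points on $C$.** For $x\in C$, put
$$Mf(x)=\sum_{w\in W_1}e^{S_{|w|}\phi(wx)}f(wx).$$
By Step 1 and (3), $e^{-B}\le M^n1\le e^B$. By Fatou's lemma, $u=\liminf_nM^n1$ satisfies $Mu\le u$. So $M^ku$ decreases to a function $v_0$ with $e^{-2B}\le v_0\le e^B$. Dominated convergence gives $Mv_0=v_0$.

Fix $z\in\Omega$, and define measures on $\Omega\cong W_1^{\mathbb N}$ by
$$m_N(f)=\frac1N\sum_{n=N}^{2N-1}M^nf(z).$$
Their masses lie in $[e^{-B},e^B]$. For $w\in W_k$ and $N\ge k$, we have $m_N\langle w\rangle\le e^Bq(w)$. Since every $Q_k$ is finite, the sequence $(m_N)$ is tight.

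The operator $M$ preserves bounded continuous functions, and $|m_N(Mf)-m_N(f)|\le2e^B\|f\|_\infty/N$. So any weak limit point $m_0$ is a finite nonzero measure with $M^*m_0=m_0$.

**Step 3: extension to $\Sigma$.** Extend functions on $C$ by zero. On nonnegative functions, put
$$L_0f=L(1_{\Sigma\setminus C}f),\qquad \Gamma=\sum_{k\ge0}L_0^k .$$
Sorting loops by length gives $Mf=1_C\,\Gamma L(1_Cf)$. Define
$$v=\Gamma Lv_0,\qquad m(f)=m_0(\Gamma f).$$
On $C$ we have $v=v_0$ and $m=m_0$. Since $\Gamma=I+L_0\Gamma=I+\Gamma L_0$,
$$Lv=Lv_0+L_0v=v,\qquad m(Lf)=m_0(Mf)+m_0(\Gamma L_0f)=m(f).$$

**Step 4: regularity.** Consider the functions $f:\Sigma\to[0,\infty]$ such that, for every $k\ge1$,
$$f(x)\le e^{\sum_{j>k}V_j(\phi)}f(y)\qquad\text{whenever }x,y\text{ share their first }k\text{ symbols}.$$
This class contains $1_C$. It is closed under $L$, sums, lower limits, and multiplication by $1_C$ or $1_{\Sigma\setminus C}$. Hence it contains $v$. So on each cylinder $[i]$, either $v\equiv0$, or $v\equiv\infty$, or $\log v$ is bounded and continuous.

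If $w$ is a word and $j$ is a symbol with $wj$ admissible, then
$$v(x)\ge e^{S_{|w|}\phi(wx)}v(wx)\quad(x\in[j]),\qquad m[wj]=\int_{[j]}e^{S_{|w|}\phi(wx)}\,dm(x).$$
The exponent is bounded on $[j]$. By transitivity, these relations carry finiteness and positivity of $v$ and $m$ from $C$ to every cylinder.

The measure $vm$ is invariant, because
$$m\big(v\cdot f\circ\sigma\big)=m\big(L(v\cdot f\circ\sigma)\big)=m(vf).$$
It is finite on $C$, and is carried by points that visit $C$ infinitely often. So it is conservative, by (F1) with $f=1_C$. This completes the construction.

**Uniqueness and total mass.** By Lemma 3, any two RPF measures induce ergodic probabilities on $C$ that are comparable, and hence equal. By (F2), the two measures are proportional. Finally, by (F2) and (6), $\nu_\phi$ is finite exactly when $\sum_{w\in W_1}|w|\,q(w)<\infty$. By (3), this is the definition of positive recurrence. ∎

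## References

[Aa] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Amer. Math. Soc., 1997.

[ADU] J. Aaronson, M. Denker, M. Urbański, Ergodic theory for Markov fibred systems and parabolic rational maps, *Trans. Amer. Math. Soc.* 337 (1993).

[Ab] L. M. Abramov, The entropy of a derived automorphism, and On the entropy of a flow, *Dokl. Akad. Nauk SSSR* 128 (1959).

[AK] W. Ambrose, S. Kakutani, Structure and continuity of measurable flows, *Duke Math. J.* 9 (1942).

[BI] L. Barreira, G. Iommi, Suspension flows over countable Markov shifts, *J. Stat. Phys.* 124 (2006).

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BS] J. Buzzi, O. Sarig, Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps, *Ergodic Theory Dynam. Systems* 23 (2003).

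[Gu] B. M. Gurevich, Shift entropy and Markov measures in the path space of a denumerable graph, *Soviet Math. Dokl.* 11 (1970).

[IJT] G. Iommi, T. Jordan, M. Todd, Recurrence and transience for suspension flows, *Israel J. Math.* 209 (2015); arXiv:1209.6542.

[JKL] J. Jaerisch, M. Kesseböhmer, S. Lamei, Induced topological pressure for countable state Markov shifts, *Stoch. Dyn.* 14 (2014).

[Ke] T. Kempton, Thermodynamic formalism for suspension flows over countable Markov shifts, *Nonlinearity* 24 (2011).

[MU] R. D. Mauldin, M. Urbański, Gibbs states on the symbolic space over an infinite alphabet, *Israel J. Math.* 125 (2001).

[PS] Ya. Pesin, S. Senti, Equilibrium measures for maps with inducing schemes, *J. Mod. Dyn.* 2 (2008).

[S1] O. Sarig, Thermodynamic formalism for countable Markov shifts, *Ergodic Theory Dynam. Systems* 19 (1999).

[S2] O. Sarig, Thermodynamic formalism for null recurrent potentials, *Israel J. Math.* 121 (2001).

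[S3] O. Sarig, Phase transitions for countable Markov shifts, *Comm. Math. Phys.* 217 (2001).

[S4] O. Sarig, Existence of Gibbs measures for countable Markov shifts, *Proc. Amer. Math. Soc.* 131 (2003).

[Sav] S. V. Savchenko, Special flows constructed from countable topological Markov chains, *Funct. Anal. Appl.* 32 (1998).

[V] A. Velozo, Pressure at infinity on countable Markov shifts, arXiv:2410.16552.
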